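\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\T}{\mathsf{P}}
\newcommand{\Hg}{\mathfrak{H}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\wick}[1]{\,{:}#1{:}\,}

\begin{document}
\title{Non-Gaussian fluctuations of the number of sign clusters of the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number $N_R$ of sign clusters of the Gaussian free field on $\Z^d$ in a box of side $2R$. For $d=3$ we prove that $R^{-2}(N_R-\E N_R)$ converges in law to a non-Gaussian element of the second Wiener chaos. For $d=4$ we prove that the variance has order $R^4\log R$. This answers a question of McAuley and Muirhead. The proof also shows that the critical level for level-set percolation on $\Z^3$ is at least $1/2$.
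\end{abstract}

\section{Introduction}
Let $f=\{f(x)\}_{x\in\Z^d}$, $d\ge3$, be the Gaussian free field, that is, the centered Gaussian field with covariance
\[
\E[f(x)f(y)]=G(x-y):=\sum_{n\ge0}\T^n(x,y),
\]
where $\T$ is the transition operator of the simple random walk. The \emph{clusters} at level $\ell$ are the connected components of $\{f>\ell\}$ and of $\{f<\ell\}$. At level $0$ they are called \emph{sign clusters}. Put $\Lambda_R=[-R,R]^d\cap\Z^d$, and let $N_R(\ell)$ be the number of clusters contained in $\Lambda_{R-1}$. The cluster density
\[
\mu(\ell):=\lim_{R\to\infty}\frac{\E N_R(\ell)}{|\Lambda_R|}
\]
exists and is an even function. This paper determines the fluctuations of $N_R:=N_R(0)$ in dimensions $3$ and $4$.

Let $\theta(\ell)$ be the probability that the origin lies in an infinite component of $\{f>\ell\}$, and let $\ell_c=\sup\{\ell:\theta(\ell)>0\}$. Bricmont, Lebowitz and Maes \cite{BLM} proved that $\ell_c\ge0$, and that $\ell_c<\infty$ for $d=3$. Finiteness in all dimensions was shown in \cite{RS}. The strict inequality $\ell_c>0$ was obtained by Drewitz, Pr\'evost and Rodriguez \cite{DPR} by means of random interlacements. The phase transition is sharp \cite{DGRS}, and Panagiotis and Severo \cite{PS} deduced that $\theta$ and the cluster density are analytic away from criticality.

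In Bernoulli percolation the number of clusters has Gaussian fluctuations of volume order \cite{CG,Pe}. For smooth Gaussian fields, variance bounds and limit theorems can be found in \cite{BMM,Mc}. The free field was treated by McAuley and Muirhead, who combined \cite{DGRS} with a chaos expansion. Their results cover all non-critical levels, and at level $0$ they read as follows.

\begin{theorem}[\cite{MM}]\label{thm:MM}
Let $d=3$. If $\mu''(0)\ne0$, then $\Var N_R$ has order $R^4$ and the standardized count has a non-Gaussian limit. If $\mu''(0)=0$, the order is $R^3$ and the limit is Gaussian. For $d=4$ the limit is Gaussian, and the two orders are $R^4\log R$ and $R^4$, respectively.
\end{theorem}

They asked which alternative occurs, and expected the first \cite[Sections 1.1 and 1.2]{MM}. The difficulty is that $\mu''(0)$ is a sum over all finite clusters of terms with no evident sign. The known bounds on large clusters have non-explicit constants, so this sum cannot be truncated and evaluated.

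\subsection{Main results}
From now on $d\in\{3,4\}$. We set $\ell_0=1/2$ if $d=3$ and $\ell_0=0.37$ if $d=4$.

\begin{theorem}\label{thm:density}
The function $\mu$ is analytic on $(-\ell_0,\ell_0)$, and $\mu''(0)>0$.
\end{theorem}

To describe the limit law, let $\alpha_1,\alpha_2,\dots$ be the eigenvalues of the positive Hilbert--Schmidt operator on $L^2([-1,1]^3)$ with kernel $3/(2\pi|x-y|)$. Let $\xi_1,\xi_2,\dots$ be independent standard normal variables, and define
\[
Y=\sum_{j\ge1}\alpha_j(\xi_j^2-1),\qquad Q_R=\sum_{x\in\Lambda_R}\big(f(x)^2-G(0)\big).
\]
The variable $Y$ is not Gaussian, since $\E Y^3=8\sum_j\alpha_j^3>0$.

\begin{theorem}\label{thm:main}
For every $p\ge2$ and $R\ge2$,
\begin{equation}\label{eq:main}
\Big\|N_R-\E N_R-\frac{\mu''(0)}2\,Q_R\Big\|_p\le C_pR^{d/2}.
\end{equation}
The following limits hold in law, with convergence of all moments.
\begin{enumerate}
\item[(i)] If $d=3$, then $R^{-2}(N_R-\E N_R)\to\frac12\mu''(0)\,Y$, and this limit is not Gaussian.
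\item[(ii)] If $d=4$, then $(R^4\log R)^{-1/2}(N_R-\E N_R)\to\frac8\pi\mu''(0)\,\xi_1$, and this limit is not degenerate.
\end{enumerate}
\end{theorem}

The estimate behind Theorem \ref{thm:density} also bounds the critical level.

\begin{theorem}\label{thm:perc}
We have $\theta(\ell)>0$ for all $\ell<\ell_0$. In particular, $\ell_c\ge1/2$ on $\Z^3$.
\end{theorem}

We are not aware of an earlier numerical lower bound on $\ell_c$ for $\Z^3$ other than $0$. Simulations \cite{ML} suggest $\ell_c\approx1.2$.

The expansion \eqref{eq:main} is proved by a chaos decomposition, with $L^p$ bounds obtained by a technique that Harnett, Jaramillo and Nualart \cite{HJN} used for symmetric Riemann sums of self-similar Gaussian processes. There, the terms to be estimated are written as sums of multiple Skorohod integrals. Meyer's inequality bounds these by inner products of deterministic vectors, using only the size of the random weights. Here the weights come from indicators of clusters, the symmetry $f\mapsto-f$ removes the odd chaoses, and the leading term is identified by freezing the second chaos. We use the Skorohod representation in the form given by Nourdin and Nualart \cite{NN}.

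The coefficient of the leading term is a sum of expectations of double Skorohod integrals, one for each cluster. We compute them along the equilibrium potential of the cluster, a direction already used in \cite{BLM} and \cite{PS}. The new ingredients are the following.
\begin{itemize}
\item We group clusters by their outer surface, so that the field is conditioned only on a thin shell. A maximum principle then bounds the entropic repulsion uniformly over all shapes.
\item With this grouping, we show that every term of the series for $\mu''(0)$ is positive.
\item The same estimate gives exponential tails for the capacity of finite clusters. As a result, our proofs do not use \cite{DPR}, \cite{DGRS} or Theorem \ref{thm:MM}.
\end{itemize}
Once Theorem \ref{thm:density} is known, the convergence in law in (i) and (ii) also follows from \cite{MM}. The only numerical inputs below are values of the normal distribution function and thirteen values of $G$.

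Section \ref{sec:prelim} collects tools and notation. Theorems \ref{thm:density} and \ref{thm:perc} are proved in Section \ref{sec:density}, and Theorem \ref{thm:main} in Section \ref{sec:limit}. Section \ref{sec:app} contains a topological lemma and the numerical estimates.

\section{Preliminaries}\label{sec:prelim}
The letters $C$ and $\gamma$ denote positive constants that depend at most on $d$ and $p$ and may vary between occurrences.

\subsection{Potential theory}
By \cite[Theorem 4.3.1]{LL},
\begin{equation}\label{eq:Green}
G(x)=a_d|x|^{2-d}+O(|x|^{-d}),\qquad a_3=\frac3{2\pi},\quad a_4=\frac2{\pi^2}.
\end{equation}
For a finite set $B$, let $g(y)$ be the probability that the walk started at $y$ never visits $B$, so that $g=0$ on $B$. The equilibrium measure of $B$ is $\omega=\one_B\T g$. It satisfies $G\omega=1$ on $B$, and its mass is $\operatorname{cap}B$. By the Cauchy--Schwarz inequality, every nonzero measure $\nu$ on $B$ satisfies
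\begin{equation}\label{eq:var}
\operatorname{cap}B\ge\frac{\nu(B)^2}{\langle\nu,G\nu\rangle}.
\end{equation}
The choice $\nu=\one_B$ and \eqref{eq:Green} give $\operatorname{cap}B\ge\gamma|B|^{1/3}$.

\subsection{Malliavin calculus}
We refer to \cite{Nu} for this material. Realize $f(x)=X(\varepsilon_x)$, where $X$ is isonormal on the Hilbert space $\Hg$ spanned by vectors $\varepsilon_x$ with $\langle\varepsilon_x,\varepsilon_y\rangle=G(x-y)$. Let $D$, $\delta$, $L$ and $J_i$ be the derivative, the divergence, the Ornstein--Uhlenbeck generator and the projection on the $i$th chaos. On a fixed chaos all $L^p$ norms are equivalent. For Gaussian variables we write $\wick{\xi\xi'}=\xi\xi'-\E[\xi\xi']$.

Let $1<p<\infty$. Meyer's inequalities give
\begin{equation}\label{eq:Meyer}
\|\delta^q(U)\|_p\le C\sum_{i=0}^q\|D^iU\|_{L^p(\Omega;\Hg^{\otimes(q+i)})}.
\end{equation}
They also imply the following; see \cite[Section 1.5]{Nu} and \cite[Section 2]{NN}. If $F\in L^p$ and $J_iF=0$ for $i<q$, then $U=(D(-L)^{-1})^qF$ satisfies $\delta^q(U)=F$, and the right-hand side of \eqref{eq:Meyer} is at most $C\|F\|_p$.

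\begin{lemma}\label{lem:Meyer}
Let $p\ge2$, $q\in\{2,4\}$ and $r\ge1$. For $x$ in a finite set $B$, let $F_x$ be a function of $f|_{x+\Lambda_r}$ with $\|F_x\|_p\le M$ and $J_iF_x=0$ for $i<q$. Then
\[
\Big\|\sum_{x\in B}F_x\Big\|_p^2\le Cr^CM^2\sum_{x,y\in B}(1+|x-y|)^{-q(d-2)}.
\]
\end{lemma}

\begin{proof}
Let $\Hg_x$ be the span of $\{\varepsilon_z:z\in x+\Lambda_r\}$. Since $G=(I-\T)^{-1}\ge\frac12I$, a unit vector of $\Hg_x$ has coefficients with $\ell^1$ norm at most $Cr^{d/2}$. By \eqref{eq:Green}, the inner product of unit vectors of $\Hg_x$ and $\Hg_y$ is therefore bounded by
\[
\rho_{xy}:=\min\{1,\,Cr^C(1+|x-y|)^{2-d}\}.
\]
Write $F_x=\delta^q(U_x)$ as above. Then $D^iU_x$ takes values in $\Hg_x^{\otimes(q+i)}$, so
\[
|\langle D^iU_x,D^iU_y\rangle|\le\rho_{xy}^q\,\|D^iU_x\|\,\|D^iU_y\|.
\]
By \eqref{eq:Meyer} and the inequalities of Minkowski and H\"older,
\[
\Big\|\sum_xF_x\Big\|_p^2\le C\sum_{i=0}^q\Big\|\sum_{x,y}\langle D^iU_x,D^iU_y\rangle\Big\|_{p/2}\le CM^2\sum_{x,y}\rho_{xy}^q.\qedhere
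\]
\end{proof}

\subsection{Truncated Gaussian variables}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put
\[
\lambda(m)=\frac{\varphi(m)}{\Phi(m)},\qquad\psi(m)=m+\lambda(m).
\]
An $N(m,1)$ variable conditioned to be positive has mean $\psi(m)$ and density $\lambda(m)$ at $0$. Both functions are convex bijections from $\mathbb R$ onto $(0,\infty)$, with $\lambda$ decreasing and $\psi$ increasing \cite{Sa}. Fix $\sigma=1.232$, so that $\sigma^2>G(0)$, and define a decreasing function $\Theta$ on $(0,\infty)$ by
\[
\Theta(\sigma\psi(m))=\lambda(m)/\sigma.
\]

\subsection{Notation}
Two distinct sites are \emph{$*$-adjacent} if they lie on a common unit square. A \emph{solid} is a finite, nonempty, connected set $W\subset\Z^d$ whose complement is $*$-connected. For a solid $W$ we define:
\begin{itemize}
\item $\Gamma$, the set of sites outside $W$ with a neighbor in $W$, and $\overline W=W\cup\Gamma$;
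\item $I$, the set of sites of $W$ with a neighbor in $\Gamma$;
\item the \emph{shell} $S\supset I$, the set of sites of $W$ that are $*$-adjacent to a site outside $W$.
\end{itemize}
Every $z\in S\setminus I$ has two neighbors in $I$. Indeed, $z$ is diagonally opposite to a site outside $W$ on some square, and the other two sites of that square belong to $I$.

Let $c_W$ and $\omega_W$ be the capacity and the equilibrium measure of $\overline W$. The measure $\omega_W$ is carried by $\Gamma$, and $|W|\le Cc_W^3$. Put
\[
E_W(\ell)=\{f>\ell\text{ on }S,\ f<\ell\text{ on }\Gamma\},\qquad\pi_W(\ell)=\Pb(E_W(\ell)).
\]
The \emph{filling} of a finite connected set $A$ is the complement of the infinite $*$-component of $\Z^d\setminus A$. By Lemma \ref{lem:solid}, filling is a bijection from the finite components of $\{f>\ell\}$ to the solids $W$ for which $E_W(\ell)$ occurs.

Let $\Wc$ be the family of solids whose lexicographically smallest site is the origin. The events $E_W(\ell)$, $W\in\Wc$, are disjoint, because on $E_W(\ell)$ the set $W$ is the filling of the cluster of the origin. Consequently
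\begin{equation}\label{eq:mu}
\sum_{W\in\Wc}\pi_W(\ell)\le1,\qquad\mu(\ell)=\sum_{W\in\Wc}\big(\pi_W(\ell)+\pi_W(-\ell)\big).
\end{equation}

\section{Behavior of the cluster density near level zero}\label{sec:density}
For a solid $W$ and $\ell\ge0$, define
\[
u(x)=\E[\ell-f(x)\mid E_W(\ell)],\qquad m_W(\ell)=\frac1{c_W}\sum_{x\in\Gamma}\omega_W(x)u(x).
\]

\begin{proposition}\label{prop:key}
For every solid $W$ and every $\ell\ge0$, we have $m_W(\ell)\ge\ell_0$ and $c_W\,m_W(\ell)^2>1$.
\end{proposition}

We first derive Theorems \ref{thm:density} and \ref{thm:perc} from this proposition.

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $Z_W=-\sum_x\omega_W(x)f(x)$. This variable has variance $c_W$, and its covariance with $f(x)$ is $-1$ for all $x\in\overline W$. The Cameron--Martin formula gives
\begin{equation}\label{eq:CM}
\pi_W(\ell+t)=\E\big[\one_{E_W(\ell)}\exp(tZ_W-t^2c_W/2)\big].
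\end{equation}
By Jensen's inequality, for $t\ge0$,
\begin{equation}\label{eq:Jensen}
\E[Z_W\mid E_W(\ell)]\ge tc_W\quad\Longrightarrow\quad\pi_W(\ell)\le e^{-t^2c_W/2}\pi_W(\ell+t).
\end{equation}
If $0\le\ell\le\ell_0$, the conditional mean equals $c_W(m_W(\ell)-\ell)$, so we may take $t=\ell_0-\ell$. If $\ell<0$, then $Z_W\ge|\ell|c_W$ on $E_W(\ell)$, so we may take $t=|\ell|$. Combining the two cases, we obtain
\begin{equation}\label{eq:tail}
\pi_W(\ell)\le e^{-c_W(\ell_0-\ell)^2/4}\,\pi_W(\ell_0),\qquad\ell<\ell_0.
\end{equation}
Formula \eqref{eq:CM} extends $\pi_W$ to an entire function with $|\pi_W(\ell+it)|\le e^{t^2c_W/2}\pi_W(\ell)$. Hence, on the region $\mathcal O=\{\ell+it:|t|<(\ell_0-\ell)/2\}$,
\begin{equation}\label{eq:complex}
|\pi_W(\ell+it)|\le e^{t^2c_W/2}\pi_W(\ell)\le e^{-c_W(\ell_0-\ell)^2/8}\,\pi_W(\ell_0).
\end{equation}
By \eqref{eq:mu}, the series $\sum_{W\in\Wc}\pi_W$ converges uniformly on $\mathcal O$. Thus $\mu$ is analytic on $(-\ell_0,\ell_0)$, and $\mu''(0)=2\sum_{W\in\Wc}\pi_W''(0)$. Finally, \eqref{eq:CM} and Proposition \ref{prop:key} give, for every $W$,
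\[
\pi_W''(0)=\E\big[\one_{E_W(0)}(Z_W^2-c_W)\big]\ge c_W\big(c_Wm_W(0)^2-1\big)\pi_W(0)>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perc}]
For a finite connected set $A\ni0$, let $p_A(\ell)$ be the probability that $A$ is a component of $\{f>\ell\}$. Then
\[
\theta(\ell)=\Pb(f(0)>\ell)-\sum_Ap_A(\ell).
\]
Let $W$ be the filling of $A$. The event that defines $p_A(\ell)$ depends only on $f|_{\overline W}$ and is contained in $E_W(\ell)$. So \eqref{eq:CM} and \eqref{eq:Jensen} hold for this event too, with the same $Z_W$. As in \cite{BLM}, it follows that $p_A(\ell)\le p_A(0)$ for $\ell<0$. Therefore $\theta(\ell)\ge\Pb(\ell<f(0)\le0)>0$ for $\ell<0$.

We now continue $\theta$ analytically, as in \cite{PS}. Group the sets $A$ according to their filling $W$. The terms of one group have total modulus at most $e^{t^2c_W/2}\pi_W(\ell)$ at $\ell+it$. Each $W\in\Wc$ has $|W|\le Cc_W^3$ translates that contain the origin. By \eqref{eq:mu} and \eqref{eq:complex}, the grouped series converges locally uniformly on $\mathcal O$. So $\theta$ is analytic on $(-\infty,\ell_0)$. Since $\theta$ is nonincreasing, a zero in this interval would force it to vanish on a subinterval, and hence identically. This is impossible.
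\end{proof}

It remains to prove Proposition \ref{prop:key}, which requires two lemmas. Fix $W$ and $\ell\ge0$, and write $h=-u$. Let $g$ be the escape probability from $\overline W$.

\begin{lemma}\label{lem:eq}
The following hold.
\begin{enumerate}
\item[(a)] $h=\T h$ on $W\setminus S$.
\item[(b)] $u\ge\psi(\T u)$ on $\Gamma$.
\item[(c)] $h\le\T h+\Theta(h)$ on $S$.
\item[(d)] $u(y)\ge(1-g(y))\min_\Gamma u\ge0$ for $y\notin\overline W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variable $f(x)-\T f(x)$ is standard normal and independent of $\{f(y)\}_{y\ne x}$. This gives (a). For $x\in\Gamma$, condition on $E_W(\ell)$ and on the other coordinates. Then $\ell-f(x)$ is an $N(\ell-\T f(x),1)$ variable conditioned to be positive. Jensen's inequality gives (b).

Let $z\in S$, and let $q$ be the density on $[0,\infty)$ of $f(z)-\ell$ given $E_W(\ell)$. The same conditioning shows that
\[
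h(z)-\T h(z)=\E[\lambda(\T f(z)-\ell)\mid E_W(\ell)]=q(0).
\]
On the other hand, $q(t)$ is proportional to $\exp(-(t+\ell)^2/(2G(0)))$ times the probability of the remaining constraints given $f(z)=\ell+t$. That probability is the Gaussian measure of a convex set translated linearly in $t$. It is log-concave in $t$ by Pr\'ekopa's theorem \cite{Pr}. Hence $q(t)e^{t^2/(2\sigma^2)}$ is log-concave.

Choose $m$ such that $q(0)=\lambda(m)/\sigma$, and let $q_m(t)=\varphi(t/\sigma-m)/(\sigma\Phi(m))$ for $t\ge0$. The ratio $q/q_m$ is log-concave and equals $1$ at $0$. So $\{q\ge q_m\}$ is an interval containing $0$, and $q$ is stochastically dominated by $q_m$. Thus $h(z)\le\sigma\psi(m)$, that is, $q(0)\le\Theta(h(z))$. This proves (c).

For $y\notin\overline W$, let $H(y,x)$ be the probability that the walk from $y$ enters $\overline W$ at $x$. The variable $f(y)-\sum_{x\in\Gamma}H(y,x)f(x)$ is independent of $f|_{\overline W}$. Therefore $u(y)=\ell g(y)+\sum_{x\in\Gamma}H(y,x)u(x)$. Since $u>0$ on $\Gamma$, (d) follows.
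\end{proof}

The next lemma is where the thinness of the shell is used.

\begin{lemma}\label{lem:max}
Suppose that $u\ge t\ge0$ on $\Gamma$. Let $A_0\ge A_1>0$ satisfy
\begin{equation}\label{eq:A}
A_1-\Theta(A_1)\ge\frac{(2d-1)A_0-t}{2d},\qquad A_0-A_1\ge d\,\Theta(A_0),
\end{equation}
where the second condition may be omitted if $W=I$. Then $h\le A_0$ on $W$ and $h\le A_1$ on $I$. If, moreover, $A_2>0$ satisfies
\begin{equation}\label{eq:A2}
A_2-\Theta(A_2)\ge\frac{(2d-2)A_0-2t}{2d},
\end{equation}
then $h\le A_2$ at every site of $W$ with at least two neighbors in $\Gamma$.
\end{lemma}

\begin{proof}
Let $\eta$ be the largest of the values of $h-A_1$ on $I$ and of $h-A_0$ on $S\setminus I$. By Lemma \ref{lem:eq}(a) and the maximum principle, $h\le A_0+\eta$ on $W$. Suppose that $\eta>0$. If $h(z)=A_1+\eta$ for some $z\in I$, then Lemma \ref{lem:eq}(c) gives
\[
A_1+\eta\le\frac{(2d-1)(A_0+\eta)-t}{2d}+\Theta(A_1)<A_1+\eta,
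\]
which is absurd. Hence $h<A_1+\eta$ on $I$, and $h(z)=A_0+\eta$ for some $z\in S\setminus I$. This site has two neighbors in $I$, so
\[
A_0+\eta<A_0+\eta-\frac{A_0-A_1}d+\Theta(A_0)\le A_0+\eta,
\]
which is again absurd. Thus $\eta\le0$. Finally, if a site $z\in W$ with two neighbors in $\Gamma$ had $h(z)>A_2$, then Lemma \ref{lem:eq}(c) and \eqref{eq:A2} would give $h(z)\le A_2$.
\end{proof}

By the values \eqref{eq:Theta} in the Appendix, conditions \eqref{eq:A}, and \eqref{eq:A2} where $A_2$ is listed, hold for the following choices:
\[
\begin{array}{l|c|c|c|c|c}
&d&t&A_0&A_1&A_2\\\hline
\text{(I)}&3&0&2.25&2&\\
\text{(II)}&3&0.37&2.16&1.89&1.57\\
\text{(III), for }W=I&3&0.37&1.44&1.44&1.26\\
\text{(IV)}&4&0&2.5&2.27&
\end{array}
\]

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $k(x)$ be the number of neighbors of $x$ in $W$.

\medskip\noindent\emph{Case $d=4$.} If $\omega_W(x)>0$, then $k(x)\le7$. By (IV) and Lemma \ref{lem:eq}(b),(d), we have $u(x)\ge\psi(-2.27k(x)/8)$. Hence $m_W(\ell)\ge\psi(-2)>0.373$. If some such $x$ has $k(x)\ge4$, then $c_W\ge7.34$ by Lemma \ref{lem:cap}(a). Otherwise $m_W(\ell)\ge\psi(-0.9)>0.545$ and $c_W\ge4.17$. In both situations $c_Wm_W(\ell)^2>1$.

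\medskip\noindent\emph{Case $d=3$.} We proceed in three steps.

\medskip\noindent\emph{Step 1.} By (I) and Lemma \ref{lem:eq}(b),(d), we have $u\ge\psi(-2)>0.37$ on $\Gamma$. So (II) applies, and (III) applies if $W=I$.

Let $y\notin\overline W$ have a neighbor in $\Gamma$. Some $z\in W$ is at graph distance two from $y$, and the six neighbors of $z$ belong to $\overline W$. The walk from $y$ visits one of them with probability $G(y-z)/G(e_1)\ge0.498$. By Lemma \ref{lem:eq}(d), $u(y)\ge0.18$. Thus $u\ge0.18$ at every neighbor of $\Gamma$ outside $W$.

\medskip\noindent\emph{Step 2.} Call a site $y$ \emph{exposed} if $g(y)>0$ and $y$ has a neighbor in $\Gamma$. For such $y$, let $V(y)$ be the set of unit vectors $v$ with $y+v\in\Gamma$. Since $g(y)>0$, we have $|V(y)|\le5$.

Let $x=y+v$ with $v\in V(y)$. A neighbor of $x$ in $W$ is either the \emph{straight} site $y+2v$ or a \emph{diagonal} site $y+v+w$ with $w\perp v$. In the second case $y+w$ is adjacent to $W$ and is not in $W$. So $w\in V(y)$, and the diagonal site has two neighbors in $\Gamma$. It follows that
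\begin{equation}\label{eq:k}
k(y+v)\le1+\#\{w\in V(y):w\perp v\}.
\end{equation}
It also follows from Lemma \ref{lem:max} and Step 1 that $\T u(x)\ge-b(k(x))$, where
\[
b(k)=\tfrac16\big(A_1+(k-1)A_2-0.18(6-k)\big).
\]
Explicitly, we may take
\[
b(k)=\frac{1.75k-0.76}6\quad\text{for every }W,\qquad b(k)=\frac{1.44k-0.9}6\quad\text{if }W=I.
\]
Define
\[
s(y)=\sum_{v\in V(y)}k(y+v),\qquad\kappa=\max_{y\text{ exposed}}\frac{s(y)}{|V(y)|}.
\]
Since $\omega_W(x)=\frac16\sum_{y\sim x}g(y)$, the average of $k$ with respect to $\omega_W$ is at most $\kappa$. Lemma \ref{lem:eq}(b) and Jensen's inequality now give
\begin{equation}\label{eq:m}
m_W(\ell)\ge\psi(-b(\kappa)).
\end{equation}

\medskip\noindent\emph{Step 3.} We show that a large value of $\kappa$ forces a large capacity. If $\kappa>1$ or $\kappa>2$, then some site has at least two or three neighbors in $W$, respectively. If $W\ne I$, then some site has six. In these cases we use Lemma \ref{lem:cap}(a).

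Suppose that $\kappa>3$, and let $y$ attain the maximum. Let $n$ be the number of sites of $\overline W$ of the form $y+2v+w$, with $v\in V(y)$ and $w\perp v$ a unit vector. A given $v$ contributes $4$ to $n$ if $y+2v\in W$, and at least $k(y+v)$ otherwise. By \eqref{eq:k}, only two configurations are possible.
\begin{itemize}
\item $V(y)=\{\pm e_1,e_2,e_3\}$ up to symmetry. There are four possible straight sites, each counted once in $s(y)$, and five possible diagonal sites, each counted twice. So $s(y)\in\{13,14\}$. If $s(y)=14$, all nine sites are in $W$ and $n=16$. If $s(y)=13$, exactly one straight site is missing and $n\ge14$.
\item $|V(y)|=5$. Then $16\le s(y)\le21$, and at most one $v$ has $k(y+v)=5$. Hence $n\ge s(y)-1$.
\end{itemize}
In these cases we use Lemma \ref{lem:cap}(b). Together with \eqref{eq:m}, this gives the following exhaustive table. The second formula for $b$ is used in the first three rows only.
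\[
\begin{array}{l|c|c|c|c}
\text{case}&n\ge&c_W\ge&b(\kappa)\le&m_W(\ell)\ge\\\hline
\kappa=1,\ W=I&&1.93&0.10&0.762\\
1<\kappa\le2,\ W=I&&2.35&0.40&0.668\\
2<\kappa\le3,\ W=I&&2.64&0.57&0.622\\
\kappa\le3,\ W\ne I&&3.15&0.75&0.578\\
\kappa\in\{3.2,\,3.25\}&14&3.23&0.83&0.560\\
\kappa\in\{3.4,\,3.5\}&16&3.49&0.90&0.545\\
\kappa=3.6&17&3.61&0.93&0.539\\
\kappa=3.8&18&3.72&1.00&0.525\\
\kappa=4&19&3.83&1.04&0.517\\
\kappa=4.2&20&3.93&1.10&0.505
\end{array}
\]
In every row $m_W(\ell)>1/2$ and $c_Wm_W(\ell)^2>1$.
\end{proof}

\section{Asymptotic behavior of $N_R$}\label{sec:limit}
In this section we prove Theorem \ref{thm:main}. For $r\ge1$, let $\Wc_r$ consist of the solids $W\in\Wc$ with $\max_{z\in W}|z|_\infty=r-1$. These satisfy $\overline W\subset\Lambda_r$ and $|W|\ge r$. Define
\[
F_r=\sum_{W\in\Wc_r}\big(\one_{E_W(0)}(f)+\one_{E_W(0)}(-f)\big).
\]
This is a $\{0,1\}$-valued even function of $f|_{\Lambda_r}$. By \eqref{eq:mu}, \eqref{eq:tail} and the bound $c_W\ge\gamma r^{1/3}$,
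\begin{equation}\label{eq:Fr}
\|F_r\|_p\le Ce^{-\gamma r^{1/3}}.
\end{equation}
Let $F_{r,x}$ be $F_r$ evaluated at $f(x+\cdot)$. Let $\widetilde F_{r,x}$ be the same sum restricted to those $W$ with $x+W\subset\Lambda_{R-1}$. A cluster is contained in a box if and only if its filling is, so
\[
N_R=\sum_{r\ge1}\sum_{x\in\Lambda_R}\widetilde F_{r,x}.
\]
All these variables are even in $f$, and hence their odd chaos components vanish. Put $\beta_r=\sum_{W\in\Wc_r}\pi_W''(0)$, so that $\sum_r\beta_r=\mu''(0)/2$. By \eqref{eq:Fr}, inequality \eqref{eq:main} follows on summing the next lemma over $r$.

\begin{lemma}\label{lem:red}
For $p\ge2$, $r\ge1$ and $R\ge2$,
\[
\Big\|\sum_{x\in\Lambda_R}\big(\widetilde F_{r,x}-\E\widetilde F_{r,x}\big)-\beta_rQ_R\Big\|_p\le Cr^C\|F_r\|_p\,R^{d/2}.
\]
\end{lemma}

\begin{proof}
Call a random variable \emph{negligible} if its $L^p$ norm satisfies the stated bound. Call a set a \emph{slice} if it lies in a hyperplane $\{x_i=\text{const}\}$ and has diameter at most $CR$. For a slice $B$,
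\begin{equation}\label{eq:slice}
\sum_{x,y\in B}(1+|x-y|)^{-2(d-2)}\le CR^{d-1}\log R\le CR^d.
\end{equation}

\medskip\noindent\emph{Step 1: the boundary.} We have $0\le F_{r,x}-\widetilde F_{r,x}\le F_{r,x}$, and the difference vanishes if $|x|_\infty\le R-r$. The remaining sites of $\Lambda_R$ form at most $Cr$ slices. Lemma \ref{lem:Meyer} with $q=2$ and \eqref{eq:slice} show that replacing $\widetilde F_{r,x}$ by $F_{r,x}$ produces a negligible error.

\medskip\noindent\emph{Step 2: the higher chaoses.} The variable $F_{r,x}-\E F_r-J_2F_{r,x}$ has no chaos component of order below $4$, and its $L^p$ norm is at most $C\|F_r\|_p$. Since $4(d-2)>d$, Lemma \ref{lem:Meyer} with $q=4$ shows that its sum over $\Lambda_R$ is negligible.

\medskip\noindent\emph{Step 3: freezing the second chaos.} Write
\[
J_2F_{r,x}=\sum_{a,b\in\Lambda_r}K(a,b)\wick{f(x+a)f(x+b)},
\]
with $K$ symmetric. Since $G\ge\frac12I$, we have $\sum|K(a,b)|\le Cr^d\|F_r\|_2$.

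Let $\omega$ be the equilibrium measure of $\Lambda_r$ and let $Z=\sum_a\omega(a)f(a)$. Then $\E[Zf(a)]=1$ on $\Lambda_r$, and the Cameron--Martin formula gives
\[
2\beta_r=\frac{d^2}{dt^2}\Big|_{t=0}\E F_r(f+t)=\E\big[F_r\wick{Z^2}\big]=2\sum_{a,b}K(a,b).
\]
It therefore suffices to prove, for $a,b\in\Lambda_r$, that
\begin{equation}\label{eq:freeze}
\Big\|\sum_{x\in\Lambda_R}\wick{f(x+a)f(x+b)}-Q_R\Big\|_p\le Cr^CR^{d/2}.
\end{equation}
Put $\Delta_x=f(x+a)-f(x+b)$ and use the trapezoidal identity
\[
\wick{f(x+a)f(x+b)}=\tfrac12\big(\wick{f(x+a)^2}+\wick{f(x+b)^2}\big)-\tfrac12\wick{\Delta_x^2}.
\]
The sum over $\Lambda_R$ of the first term differs from $Q_R$ by sums over at most $Cr$ slices. These are controlled by Lemma \ref{lem:Meyer} and \eqref{eq:slice}. For the second term, \eqref{eq:Green} gives $|\E[\Delta_x\Delta_y]|\le Cr^C(1+|x-y|)^{1-d}$. The square of this bound is summable in $y$, so $\sum_{x\in\Lambda_R}\wick{\Delta_x^2}$ has variance at most $Cr^CR^d$. This sum belongs to the second chaos, and \eqref{eq:freeze} follows.
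\end{proof}

\begin{proof}[Proof of (i) and (ii) in Theorem \ref{thm:main}]
In both dimensions $R^{d/2}$ is of smaller order than the normalization. By \eqref{eq:main}, Theorem \ref{thm:density} and the equivalence of norms on the second chaos, it is enough to find the limit law of $Q_R$. In law,
\[
Q_R=\sum_j\alpha_{j,R}(\xi_j^2-1),
\]
where the $\alpha_{j,R}$ are the eigenvalues of the matrix $(G(x-y))_{x,y\in\Lambda_R}$.

Let $d=3$, and let $[x]$ be the lattice point nearest to $x$. The numbers $R^{-2}\alpha_{j,R}$ are the nonzero eigenvalues of the integral operator with kernel
\[
R\,G([Rx]-[Ry])\,\one_{\{[Rx],[Ry]\in\Lambda_R\}}.
\]
By \eqref{eq:Green} and dominated convergence, this kernel converges in $L^2(\mathbb R^6)$ to the restriction of $3/(2\pi|x-y|)$ to $[-1,1]^6$. Hence the ordered eigenvalues converge in $\ell^2$, and $R^{-2}Q_R\to Y$ in law.

Let $d=4$. By \eqref{eq:Green},
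\[
\Var Q_R=2\sum_{x,y\in\Lambda_R}G(x-y)^2\sim\frac{256}{\pi^2}R^4\log R,
\]
while $\max_j\alpha_{j,R}\le\max_x\sum_{y\in\Lambda_R}G(x-y)\le CR^2$. Lindeberg's theorem gives $(R^4\log R)^{-1/2}Q_R\to\frac{16}\pi\xi_1$ in law.
\end{proof}

\section{Appendix}\label{sec:app}
The connectivity statement in the first lemma is of a classical type. The proof below adapts the cycle space argument of Tim\'ar \cite{Ti}.

\begin{lemma}\label{lem:solid}
The shell of a solid is connected. For every configuration in which $f$ does not take the value $\ell$, filling is a bijection from the finite components of $\{f>\ell\}$ to the solids $W$ for which $E_W(\ell)$ occurs.
\end{lemma}

\begin{proof}
Let $W$ be a solid, $O=\Z^d\setminus W$, and let $S_1$ be a component of $S$. Every component of $S$ meets $I$, so the set $\mathcal E$ of edges joining $S_1$ to $O$ is nonempty.

Consider a unit square that meets $O$. Its sites in $W$ belong to $S$ and form at most two arcs. Each arc lies in one component of $S$ and is joined to $O$ by exactly two edges of the square. So every unit square contains an even number of edges of $\mathcal E$. Unit squares generate all cycles modulo $2$. Hence there is a function $\chi:\Z^d\to\{0,1\}$ that changes value exactly across the edges of $\mathcal E$.

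The function $\chi$ is constant on the connected set $W$. Two $*$-adjacent sites of $O$ are either neighbors, or they have a common neighbor to which both edges or neither belong to $\mathcal E$. So $\chi$ is constant on $O$ as well. The two constants differ, and therefore every edge from $W$ to $O$ is in $\mathcal E$. Thus $I\subset S_1$ and $S=S_1$.

Now let $A$ be a finite component of $\{f>\ell\}$, with filling $W$. A site of $W\setminus A$ belongs to a finite $*$-component of $\Z^d\setminus A$. It is thus joined to $A$ by a straight path in $W$, and it is not $*$-adjacent to a site outside $W$. So $W$ is a solid and $S\subset A$. Every site of $\Gamma$ is adjacent to $A$, and therefore $E_W(\ell)$ occurs.

Conversely, suppose that $E_W(\ell)$ occurs. The connected set $S$ lies in a single component $A$ of $\{f>\ell\}$, and $A\subset W$ because $f<\ell$ on $\Gamma$. The set $\Z^d\setminus W$ is infinite and $*$-connected, it avoids $A$, and its $*$-neighbors in $W$ lie in $A$. Hence $W$ is the filling of $A$. The two constructions are inverse to each other.
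\end{proof}

We next list the numerical values that we use. In each column of the following table, $\sigma\psi(m)\le a$ and $\lambda(m)/\sigma$ is at most the last entry, which therefore bounds $\Theta(a)$:
\begin{equation}\label{eq:Theta}
\begin{array}{c|cccccccc}
a&1.26&1.44&1.57&1.89&2&2.16&2.25&2.5\\
m&0.5&0.8&0.97&1.35&1.47&1.64&1.7&1.95\\\hline
\Theta(a)\le&0.414&0.299&0.243&0.143&0.119&0.089&0.080&0.050
\end{array}
\end{equation}
The Green function has the representation
\[
G(x)=\int_0^\infty e^{-t}\prod_{i=1}^dI_{x_i}(t/d)\,dt
\]
in terms of modified Bessel functions. In particular, it decreases in each $|x_i|$. Also, $G(e_1)=G(0)-1$. For $d=3$, the following values are given to five decimals (see \cite{GB}):
\[
\begin{array}{c|ccccc}
x&(0,0,0)&(1,1,0)&(2,0,0)&(2,1,1)&(2,2,0)\\
G(x)&1.51639&0.33115&0.25734&0.19179&0.16833\\\hline
x&(3,1,0)&(2,2,2)&(3,2,1)&(4,0,0)&(3,3,0)\\
G(x)&0.15314&0.13591&0.12695&0.12173&0.11229
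\end{array}
\]
For $d=4$ we have $G(0)=1.23947$, $G(e_1+e_2)=0.10172$ and $G(2e_1)=0.06596$ (see \cite{LW}, where the Green function is $G/8$).

\begin{lemma}\label{lem:cap}
Let $W$ be a solid.
\begin{enumerate}
\item[(a)] Suppose that some site has at least $j$ neighbors in $W$. For $d=3$ and $j=1,2,3,6$, we have $c_W\ge1.93,\ 2.35,\ 2.64,\ 3.15$, respectively. For $d=4$ and $j=1,4$, we have $c_W\ge4.17,\ 7.34$, respectively.
\item[(b)] Let $d=3$, and let $T$ be the set of the $24$ points $2v+w$, where $v\perp w$ are unit lattice vectors. If $\overline W$ contains $n\ge14$ points of a translate of $T$, then
\[
c_W\ge\frac n{4.45+0.127(n-15)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $J\subset W$ consist of $j$ neighbors of a site $x$. The measure $\nu=\T\one_J$ has mass $j$ and is carried by $\overline W$. Since $\T^2G=G-I-\T$ and no two sites of $J$ are adjacent,
\[
\langle\nu,G\nu\rangle=j\,G(e_1)+\sum_{z\ne z'\in J}G(z-z')\le j\big(G(e_1)+(j-1)G(e_1+e_2)\big).
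\]
By \eqref{eq:var}, this proves the bounds for $d=4$, and those for $j=1,2$ when $d=3$.

For $d=3$ and $j=3,6$, use instead the measure $\nu'=\nu-\frac j6\one_{\{x\}}\ge0$, which has mass $5j/6$. Since $G\nu(x)=jG(e_1)$,
\[
\langle\nu',G\nu'\rangle=\langle\nu,G\nu\rangle-j^2\Big(\frac{G(e_1)}3-\frac{G(0)}{36}\Big)\le\langle\nu,G\nu\rangle-0.13j^2.
\]
For $j=3$ the right-hand side is at most $2.367$. For $j=6$ we have $\langle\nu,G\nu\rangle=6(G(e_1)+4G(e_1+e_2)+G(2e_1))$, so it is at most $7.92$. The claim follows from \eqref{eq:var}.

(b) The symmetries of the cube act transitively on $T$. For fixed $z\in T$, the differences $z-z'$ with $z'\in T$ are, up to symmetry,
\[
(0,0,0),\ (1,1,0),\ (2,0,0),\ (2,1,1),\ (2,2,0),\ (3,1,0),\ (2,2,2),
\]
with multiplicities $1,3,1,4,2,2,2$, and
\[
(3,2,1),\ (4,0,0),\ (4,1,1),\ (4,2,0),\ (3,3,0),
\]
with multiplicities $4,1,2,1,1$. The fifteen values of $G$ in the first list exceed $0.127$ and have sum less than $4.45$. The other nine values are less than $0.127$. So for $n\ge14$, any $n$ of these values have sum at most $4.45+0.127(n-15)$. Apply \eqref{eq:var} to the counting measure on the $n$ given points.
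\end{proof}

\end{document}
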